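\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aw}{\operatorname{aw}}
\newcommand{\eps}{\varepsilon}

\title{Rainbow arithmetic progressions and parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anti-van der Waerden number $\aw(\Z_n,3)$ is the least $r$ for which coloring $\Z_n$ with exactly $r$ colors forces a rainbow $3$-term arithmetic progression. Butler et al.\ showed that this number is $3$ or $4$ when $n$ is prime, and expressed it for every $n$ in terms of the prime factors of $n$. We give a short proof of their theorem that assumes no earlier result on colorings. The key fact is that a coloring of the integers with no rainbow $3$-term progression has no rainbow parallelogram $x,x+d,y,y+d$. This yields both the bound for primes and a reduction to primes and powers of two that treats odd and even $n$ alike. We also remove the computer search from the proof of their logarithmic bounds for intervals.
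\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$3$-term arithmetic progression ($3$-AP)} in a subset $S$ of an abelian group is a triple $(x,y,z)$ of elements of $S$ with $x+z=2y$. Given a coloring of $S$, a tuple is \emph{rainbow} if its terms have pairwise different colors; in particular, a tuple with a repeated term is never rainbow. The coloring is \emph{rainbow-free} if it has no rainbow $3$-AP. For finite $S$, the \emph{anti-van der Waerden number} $\aw(S,3)$ is the least positive integer $r$ for which $S$ has no rainbow-free coloring with exactly $r$ colors. We write $[n]=\{1,\dots,n\}$.

Jungi\'c et al.~\cite{JLMNR} found all $n$ with $\aw(\Z_n,3)=3$. Building on their work, Butler et al.~\cite{B} determined $\aw(\Z_n,3)$ for every $n$. That formula is the main exact result of \cite{B}, and it is our subject.

\begin{defn}
For an odd prime $p$, let $K_p$ be the subgroup $\{\pm2^k:k\ge0\}$ of $\Z_p^\times$. For $j\in\{3,4\}$, let $f_j(n)$ count, with multiplicity, the odd primes $p$ dividing $n$ for which $\aw(\Z_p,3)=j$. Put $f_2(n)=1$ for even $n$ and $f_2(n)=0$ for odd $n$.
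\end{defn}

The following is \cite[Theorem 1.6]{B}, together with the criterion for primes from \cite[Theorem 3.5]{JLMNR}.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item[(a)] If $p$ is prime, then $\aw(\Z_p,3)\in\{3,4\}$. For odd $p$, the value is $3$ if and only if $K_p=\Z_p^\times$.
\item[(b)] If $n\ge2$, then
\[\aw(\Z_n,3)=2+f_2(n)+f_3(n)+2f_4(n).\]
\item[(c)] The primes $p<100$ with $\aw(\Z_p,3)=4$ are $17,31,41,43,73,89$ and $97$.
\end{enumerate}
\end{thm}

Parts (a) and (b) follow from Corollary~\ref{recursion}, and part (c) is read from Table~\ref{tab}.

The proof in \cite{B} obtains its recursive upper bound from five propositions (3.9--3.13), three of which are needed only for even $n$. For primes and powers of two it relies on Theorems 3.2 and 3.5 of \cite{JLMNR}. Related work depends on the same results. Young's extension to finite abelian groups \cite{Y} takes the cyclic case as an input. The structure theorem of Montejano and Serra \cite{MS} takes its prime case from \cite{JLMNR}. The theorem of Berikkyzy and Kritschgau \cite{BK} on rainbow solutions of the Sidon equation in $\Z_p$ uses the bound $\aw(\Z_p,3)\le4$.

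The proof given here uses none of these results. Its main step is Lemma~\ref{par}, which says that a rainbow-free coloring has no rainbow parallelogram, that is, no rainbow solution of the Sidon equation $x_1+x_2=x_3+x_4$. With this lemma, a two-paragraph argument replaces the five propositions, and a direct count gives $\aw(\Z_p,3)\le4$. A height function then decides between $3$ and $4$. We never need the fact, central in \cite{B}, that every rainbow-free $3$-coloring of $\Z_p$ has a color class of size one.

To our knowledge, Lemma~\ref{par} and this treatment of primes are new. The other steps adapt known arguments, which we credit where they occur.

For intervals, Butler et al.\ proved the following bounds \cite[Theorem 1.1]{B}.

\begin{thm}\label{interval}
If $n\ge9$, then $\lceil\log_3n\rceil+2\le\aw([n],3)\le\lceil\log_2n\rceil+1$. The lower bound is the exact value for $3\le n\le7$, and $\aw([8],3)=5$.
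\end{thm}

Their proof is already short, but it depends on values found by computer. We show that one explicit progression does the same job. Their remaining theorems concern longer progressions and are deduced from Behrend's construction and quantitative forms of Szemer\'edi's theorem; we do not revisit those.

Section~\ref{sec:cyclic} proves Theorem~\ref{main}(a) and (b), and Section~\ref{sec:interval} proves Theorem~\ref{interval}. Section~\ref{sec:comp} contains the hand calculation for Theorem~\ref{main}(c), and Section~\ref{sec:open} poses a question. We close this section with three immediate consequences of the definitions, which are used throughout.

\begin{obs}\label{obs}
Let $c$ be a rainbow-free coloring.
\begin{enumerate}
\item[(i)] If two terms of a $3$-AP have different colors, then the remaining term has one of those two colors.
\item[(ii)] Merging color classes of $c$ gives a rainbow-free coloring. Hence $\aw(S,3)-1$ is the largest number of colors in a rainbow-free coloring of $S$.
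\item[(iii)] If $c$ colors $\Z$ or $\Z_n$, then $x\mapsto c(ax+b)$ is rainbow-free for all $a,b$. If $c$ colors $\Z_n$, then the corresponding $n$-periodic coloring of $\Z$ is rainbow-free.
\end{enumerate}
\end{obs}

\section{$\aw(\Z_n,3)$}\label{sec:cyclic}

Write $r(n):=\aw(\Z_n,3)-1$ for the largest number of colors in a rainbow-free coloring of $\Z_n$. Thus $r(1)=1$ and $r(2)=2$. In a rainbow-free coloring of $\Z_n$, a coset of the subgroup of order $m$ carries at most $r(m)$ colors. For an odd prime $p$, set
\[
\eps(p):=\begin{cases}1&\text{if }K_p=\Z_p^\times,\\ 2&\text{otherwise.}\end{cases}
\]
Our aim is the identity $r(pt)=r(t)+\eps(p)$.

\subsection{Theorem~\ref{main}: Proof of lower bound}

We apply the construction of \cite[Proposition 3.14]{B} to the coloring of $\Z_p$ from \cite{JLMNR}.

\begin{prop}\label{lower}
If $p$ is an odd prime and $t\ge1$, then $r(pt)\ge r(t)+\eps(p)$.
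\end{prop}

\begin{proof}
The multiples of $p$ in $\Z_{pt}$ form a copy of $\Z_t$; give them a rainbow-free coloring with $r(t)$ colors. Using new colors, color $x$ red if $x\bmod p$ lies in $K_p$, and color any remaining elements blue. This adds $\eps(p)$ colors.

A rainbow $3$-AP would have to contain a multiple of $p$. If two of its terms are multiples of $p$, then all three are, because $p$ is odd, and it is not rainbow. If only one is, then modulo $p$ and up to reversal the progression is $(0,x,2x)$ or $(-x,0,x)$. Its other two terms are then both red or both blue.
\end{proof}

\subsection{Theorem~\ref{main}: Proof of upper bound}

\begin{lem}\label{par}
In a rainbow-free coloring $c$ of $\Z$ or $\Z_n$, no quadruple $(x,x+d,y,y+d)$ is rainbow.
\end{lem}

\begin{proof}
We may work in $\Z$ and take $x=0$. Suppose that $0,d,y,y+d$ have four different colors. We find a point that completes $3$-APs with two pairs which together carry all four colors. By Observation~\ref{obs}(i), such a point has no possible color.

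If $y+d$ is even, take $(y+d)/2$. It is the midpoint both of $\{0,y+d\}$ and of $\{d,y\}$.

Otherwise one of $d$ and $y$ is even, and by symmetry we may assume $d=2u$. Since $c(u)\in\{c(0),c(2u)\}$, there is $w\in\{0,u\}$ with $\{c(w),c(w+u)\}=\{c(0),c(d)\}$. Now take $2w-y$, the last term of both $3$-APs
\[
(y,\ w,\ 2w-y)\qquad\text{and}\qquad(y+d,\ w+u,\ 2w-y).\qedhere
\]
\end{proof}

\subsubsection{Removing an odd prime factor}

The first paragraph of the next proof is the coset argument that Berikkyzy and Kritschgau \cite{BK} use for the Sidon equation; Lemma~\ref{par} makes it available for progressions. The auxiliary coloring in the second paragraph comes from \cite[Proposition 3.10]{B}. Like Young \cite{Y}, we apply it to the cosets of a subgroup of odd order.

\begin{prop}\label{reduce}
If $p$ is an odd prime and $t\ge1$, then $r(pt)\le r(t)+r(p)-1$.
\end{prop}

\begin{proof}
Let $c$ be a rainbow-free coloring of $\Z_{pt}$ with $r(pt)$ colors. For $i\in\Z_t$, let $R_i$ be the residue class of $i$ modulo $t$, so that $R_0$ is the subgroup of order $p$. Translate so that no class carries more colors than $R_0$, and put $P:=c(R_0)$. We claim that each class carries at most one color outside $P$. Suppose that $y,y+d\in R_i$ have different colors outside $P$. Then $|P|\ge2$ and $d$ generates $R_0$, so $c(x)\ne c(x+d)$ for some $x\in R_0$. This contradicts Lemma~\ref{par}.

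Let $\hat c(i)$ be the color outside $P$ on $R_i$ if there is one, and a new color $*$ otherwise. This coloring of $\Z_t$ has $r(pt)-|P|+1$ colors, and $|P|\le r(p)$, so it suffices to show that $\hat c$ is rainbow-free. Suppose that $(i,j,k)$ is a rainbow $3$-AP for $\hat c$. Two of its terms have colors other than $*$; choose elements with those colors in the two corresponding classes. These two elements extend to a $3$-AP $(x,y,z)\in R_i\times R_j\times R_k$. This is clear if the missing term is $x$ or $z$. If it is $y$, take any $y_0\in R_j$. Then $x+z-2y_0$ lies in $R_0$, which has odd order, so it equals $2g$ for some $g\in R_0$, and we set $y=y_0+g$. The color of the added term either lies in $P$ or is the $\hat c$-color of its own class. In both cases $(x,y,z)$ is rainbow for $c$, a contradiction.
\end{proof}

\subsubsection{Primes}

Call $x$ and $x+1$ \emph{neighbors}, and call a set of consecutive residues an \emph{interval}. The idea of studying which colors occur on neighbors goes back to the dominant-color method of \cite{JLMNR}.

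\begin{prop}\label{three}
If $p$ is prime, then $r(p)\le3$.
\end{prop}

\begin{proof}
Otherwise $\Z_p$ has a rainbow-free coloring with exactly four classes $A,B,C,D$, where $A$ and $B$ are the two smallest. After an invertible affine change of variable, $0\in A$ and $1\in B$. By Lemma~\ref{par}, no element of $C$ has a neighbor in $D$. So a longest interval $I\subseteq C\cup D$ lies in one class, say $D$. Note that $|I|\le p-2$.

Suppose that $y,y+1\in C$. Then $|I|\ge2$. By Observation~\ref{obs}(i), the reflections $2y-I$ and $2y+2-I$ of $I$ in these two points lie in $C\cup D$. Their union is an interval with $|I|+2$ elements, which is impossible. Hence $C+1\subseteq A\cup B$.

The element $z$ just after $I$ lies in $A$ or $B$. The two cases are alike, so say $z\in A$. Since $z-1\in D$, Lemma~\ref{par} shows that no element of $C$ has a neighbor in $B$. Therefore $C+1\subseteq A\setminus\{z\}$. This gives $|C|<|A|$, a contradiction.
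\end{proof}

The next proof uses the familiar device of lifting a coloring with values in $\Z_3$ to an integer height function.

\begin{prop}\label{two}
If $p$ is an odd prime and $K_p=\Z_p^\times$, then $r(p)\le2$.
\end{prop}

\begin{proof}
Let $c:\Z\to\Z_3$ be rainbow-free and $p$-periodic. We must show that $c$ omits a color. Choose $h:\Z\to\Z$, one step at a time, so that $h(x)\equiv c(x)\pmod3$ and $|h(x+1)-h(x)|\le1$ for all $x$. Then
\begin{equation}\label{height}
|h(x+2^k)-h(x)|\le1\qquad\text{for all }x\in\Z\text{ and }k\ge0.
\end{equation}
Indeed, if this holds for $k$ but fails for $k+1$ at some $x$, then $h(x)$, $h(x+2^k)$, $h(x+2^{k+1})$ are three consecutive integers, and $c$ has a rainbow $3$-AP.

The increments of $h$ are determined by $c$, so they are $p$-periodic. Hence $h(x)=\lambda x+g(x)$ for a real constant $\lambda$ and a $p$-periodic function $g$. Letting $k\to\infty$ in \eqref{height} gives $\lambda=0$, so $h$ is $p$-periodic. Any two distinct residues modulo $p$ differ by some $\pm2^k$, so by \eqref{height} any two values of $h$ differ by at most $1$. Thus $h$, and with it $c$, takes at most two values.
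\end{proof}

\subsubsection{Powers of two}

The next statement is part of \cite[Theorem 3.5]{JLMNR}. The alternation argument we use also appears in \cite[Proposition 3.13]{B} and \cite{Y}.

\begin{prop}\label{power}
If $m\ge1$, then $r(2^m)=2$.
\end{prop}

\begin{proof}
Every coloring with two colors is rainbow-free, and $r(2)=2$. Let $m\ge2$, and suppose that $\Z_{2^m}$ has a rainbow-free coloring with three colors. By induction, each parity class misses a color. So some color $\alpha$ occurs only on even elements, and some color $\beta$ only on odd elements. Let $x$ and $x+d$ have colors $\alpha$ and $\beta$. By Observation~\ref{obs}(i) and parity, the colors of $x,x+d,x+2d,\dots$ alternate between $\alpha$ and $\beta$. Since $d$ is odd, this sequence covers $\Z_{2^m}$, and the third color does not occur.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(a) and (b)}

\begin{cor}\label{recursion}
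If $p$ is an odd prime and $t\ge1$, then $r(pt)=r(t)+\eps(p)$.
\end{cor}

\begin{proof}
Propositions~\ref{three} and~\ref{two} give $r(p)-1\le\eps(p)$. Now combine Propositions~\ref{lower} and~\ref{reduce}.
\end{proof}

Taking $t=1$ gives $\aw(\Z_p,3)=2+\eps(p)$ for odd $p$. Together with $\aw(\Z_2,3)=3$, this is part (a). For part (b), write $n=2^mp_1\cdots p_s$, where the $p_i$ are odd primes, not necessarily distinct. Corollary~\ref{recursion} and Proposition~\ref{power} give
\[
\aw(\Z_n,3)=1+r(2^m)+\sum_{i=1}^s\eps(p_i)=2+f_2(n)+f_3(n)+2f_4(n).
\]

\section{$\aw([n],3)$}\label{sec:interval}

The first two paragraphs of the following proof are the arguments of \cite[Example 2.4 and Lemma 2.5]{B}. The third replaces the computed value of $\aw([16],3)$ used there. The coloring for $n=8$ appears in \cite{BSY}.

\begin{proof}[Proof of Theorem~\ref{interval}]
We work with $\{0,\dots,n-1\}$. Color each $x$ by its $3$-adic valuation, with $0$ receiving the color $\infty$. This uses $\lceil\log_3n\rceil+1$ colors. If $x+z=2y$, then the least valuation among $x,y,z$ occurs at least twice. So $\aw([n],3)\ge\lceil\log_3n\rceil+2$ for every $n$.

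Now let $c$ be rainbow-free with $r$ colors, and let $0=b_1<\dots<b_r$ be the first occurrences of the colors. If $b_{i+1}\le2b_i$, then $(2b_i-b_{i+1},b_i,b_{i+1})$ is rainbow. Hence $b_{i+1}+1\ge2(b_i+1)$ for all $i<r$, and $n\ge2^{r-1}$. It follows that $\aw([n],3)\le\lfloor\log_2n\rfloor+2$, which matches the lower bound for $3\le n\le7$.

Suppose that $n=2^{r-1}\ge9$. Then $b_i=2^{i-1}-1$ for all $i$, so $1,3,7$ have different colors. The color of $0$ occurs only once, since otherwise the shorter interval $\{1,\dots,n-1\}$ would carry all $r$ colors. Thus $c(2x)=c(x)$ whenever $0<2x<n$. In particular $c(6)=c(3)$ and $c(8)=c(1)$, so $(6,7,8)$ is rainbow, a contradiction. For $n\ge9$ we therefore have $n>2^{r-1}$, that is, $r\le\lceil\log_2n\rceil$.

Finally, $\aw([8],3)\le5$ by the second paragraph. Equality holds because the classes $\{0\}$, $\{1,2,4\}$, $\{3,5,6\}$, $\{7\}$ make none of the twelve increasing $3$-APs rainbow.
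\end{proof}

\section{Computation}\label{sec:comp}

For an odd prime $p$, let $k(p)$ be the least $k\ge1$ with $2^k\equiv\pm1\pmod p$. Then $|K_p|=2k(p)$, so Theorem~\ref{main}(a) says that $\aw(\Z_p,3)=4$ exactly when $k(p)<(p-1)/2$. Repeated doubling modulo $p$ gives Table~\ref{tab}, and with it Theorem~\ref{main}(c).

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccccccc}
$p$&3&5&7&11&13&\textbf{17}&19&23&29&\textbf{31}&37&\textbf{41}\\
$k(p)$&1&2&3&5&6&4&9&11&14&5&18&10\\\hline
$p$&\textbf{43}&47&53&59&61&67&71&\textbf{73}&79&83&\textbf{89}&\textbf{97}\\
$k(p)$&7&23&26&29&30&33&35&9&39&41&11&24
\end{tabular}
\caption{\label{tab}The odd primes $p<100$. Those with $k(p)<(p-1)/2$ are in bold.}
\end{table}

\section{An open question}\label{sec:open}

Berikkyzy, Schulte and Young \cite{BSY} determined $\aw([n],3)$ exactly, using Theorem~\ref{main} and a case analysis modulo $3$. Lemma~\ref{par} does not apply directly to that problem, because the point $2w-y$ in its proof may fall outside the interval. In fact the quadruple $(0,1,6,7)$ is rainbow in the eight-point coloring of Section~\ref{sec:interval}, and this coloring underlies the exceptional case in \cite{BSY}.

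\begin{quest}
Is there a simple description of the rainbow-free colorings of $[n]$ that contain a rainbow parallelogram, and does it lead to a short proof of the exact formula for $\aw([n],3)$?
\end{quest}

\end{document}
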